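\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The birth of the Universe through a change of signature:\\ the created state and the origin of its zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sakharov's hypothesis that the Universe originated in a change of the metric signature was given a quantum formulation by Shestakova. She wrote a Schr\"odinger equation with a lapse that is imaginary at small scale factors, and found its stationary solutions to be regular (at zero energy, if the change is continuous). Here I solve the time-dependent problem for a wide class of gauges and answer two questions: Does this equation determine an evolution? If it does, what universe is created? The evolution exists for exactly one sign of the imaginary lapse, and no boundary conditions make it reversible. It turns a geometry of zero size into a normalizable Lorentzian state. If the signature changes at the de Sitter radius, the energy of this state concentrates at zero in the semiclassical limit, so that the Hamiltonian constraint is recovered without being imposed, and the creation exponent is that of Linde and Vilenkin in every gauge of the class. A smaller radius leads, under a mild condition on the lapse, to a violation of the constraint, and a larger one leads to an instability. For the continuous change of signature the limiting energy distribution is found in closed form.
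\end{abstract}

\section{Introduction}
In the eleventh book of {\it The City of God}, Augustine concludes that
\begin{quote}
the world was made, not in time, but simultaneously with time.
\end{quote}
General relativity gives this thought a definite form, since time exists only where the metric is Lorentzian. In 1984, soon after the proposal of Hartle and Hawking \cite{HH}, Sakharov \cite{Sakh} conjectured that our spacetime adjoins a Euclidean region and arose from it by a quantum transition.

The classical side of the question was developed by Gibbons and Hartle \cite{GH}, Ellis et al.\ \cite{Ellis} and Hayward \cite{Hay}. For a closed universe with a cosmological constant $\Lambda$, the Friedmann equation allows the signature to change only at the de Sitter radius, the equator of the Euclidean 4-sphere. Models with a signature change were quantized by the Wheeler -- DeWitt method in \cite{DOT,Martin}. In that method the Hamiltonian constraint, which says that the total energy $E$ vanishes, is a postulate.

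Shestakova \cite{Shest} treated the problem in the extended phase space approach \cite{SSV}. There the wave function obeys a Schr\"odinger equation, any value of $E$ is allowed, and the signature is prescribed by a gauge condition on the lapse. She showed by local expansions that stationary solutions are regular at zero scale factor and at the surface of signature change, assuming $E=0$ when the change is continuous. She expected that the Universe would eventually reach a state of zero energy, but regarded the description of its birth as a formal one. Her recent review \cite{Shest26} argues that unitarity may fail where the gauge condition changes. For a real lapse, self-adjoint Hamiltonians of the same closed model have been constructed by Gielen \cite{Gielen}. I am not aware of a solution of the time-dependent problem with a signature change.

The present paper gives such a solution. I prove that the equation of \cite{Shest} defines an irreversible evolution, and that a state concentrated at zero scale factor evolves into a normalizable Lorentzian wave packet. Let $P$ be the total weight that enters the Lorentzian region. In the semiclassical limit $\Lambda\to0$ there are three possibilities.
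\begin{itemize}
\item If the signature changes at the de Sitter radius, the energy concentrates at $E=0$ and $\ln P\sim-1/(3\Lambda)$, whatever the gauge. In the units of \cite{Shest} this is the exponent of Linde \cite{Linde} and Vilenkin \cite{Vil84}.
\item If it changes at a smaller radius, and the inverse lapse is integrable over the Euclidean region, then $P$ is finite but the energy concentrates at positive values. The created universe does not obey the Einstein constraint.
\item If it changes at a larger radius, the evolution is exponentially unstable and $P$ is unbounded.
\end{itemize}
Thus the classical position of the surface is singled out in a quantum theory that does not assume the constraint. I also treat the choice made in \cite{Shest}, a change at the Planck radius. There the Universe is created at the top of the potential barrier rather than by tunneling.

Some of the tools are borrowed. The rotated contour of Section 2 is a version of exterior complex scaling \cite{Simon}, and the outgoing condition is Vilenkin's \cite{Vil88}. A Schr\"odinger equation coupled to a heat equation has been studied in control theory, on finite intervals and without potentials \cite{WRK}.

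Section 2 deals with stationary solutions, Section 3 with the evolution and the created state, and Section 4 with the semiclassical limit. The scope of the results is discussed in Section 5.

\section{The Schr\"odinger equation and its stationary solutions}
\subsection{The model and the gauge conditions}
For the metric $-N^2dt^2+a^2d\Omega_3^2$ and a gauge condition $N=N(a)$, the Hamiltonian of \cite{Shest} in Planck units is
$-\frac12(\sqrt{N/a}\,\partial_a)^2+N(\frac12a-\Lambda a^3)$.
Let us measure $a$ and $t$ in units of the de Sitter radius $(2\Lambda)^{-1/2}$ and put $h=2\Lambda$. The Schr\"odinger equation becomes
\begin{equation}\label{SE}
ih\frac{\partial\psi}{\partial t}
=-\frac{h^2}2\left(\sqrt{\frac Na}\frac{\partial}{\partial a}\right)^2\psi+\frac N2(a-a^3)\psi .
\end{equation}
The signature changes at $a=\rho$, with $N>0$ for $a>\rho$ and $N=-i|N|$ for $a<\rho$. The other sign will be excluded in Section 3. The de Sitter radius is $\rho=1$, and the Planck radius is $\rho=\sqrt h$.

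Write $F=a|N|$. In the Euclidean region, $F$ may be any function that is continuous on $[0,\rho]$ and positive on $(0,\rho)$, with $aF^{-1/2}$ integrable. In the Lorentzian region I take a finite, possibly empty, product
\begin{equation}\label{gauge}
F=F_0\prod_j(a-b_j)^{\beta_j},\qquad F_0>0,\quad b_j\le\rho,\quad\beta_j>0,\quad\gamma=\sum_j\beta_j\le2 .
\end{equation}
The $b_j$ are distinct, and $\beta_j<2$ if $b_j=\rho$. A jump of $F$ at $\rho$ is allowed. The class contains the discontinuous gauge $|N|=1$ and the continuous gauge $|N|=|a^2-\rho^2|^{1/2}$ of \cite{Shest}, as well as $|N|=a$ and $|N|=1/a$. A constant overall factor in $N$ only rescales $t$.

In the discontinuous case, \cite{Shest} rotates the time coordinate and also sets $N=i$, which gives the Lorentzian equation on both sides. I change the signature through the lapse alone, as is done there in the continuous case.

For a stationary solution $\psi\propto e^{-iEt/h}$, Eq.~(\ref{SE}) is the system
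\begin{equation}\label{sys}
\psi_a=\sqrt{\frac aN}\,\chi,\qquad
\chi_a=\frac1{h^2}\sqrt{\frac aN}\,\bigl[N(a-a^3)-2E\bigr]\psi .
\end{equation}
Its coefficients are integrable at $a=0$ and $a=\rho$. Hence $\psi$ and $\chi$ have finite limits there, and
\[
\psi=C_1+C_2z+O(z^2),\qquad z=\int\sqrt{a/N}\,da ,
\]
where the integral starts from the point in question. The regularity found in \cite{Shest} therefore holds for every complex $E$ and every gauge of our class.

The system also supplies the junction condition, namely continuity of $\psi$ and $\chi$. Indeed, solutions of a linear system depend continuously on its coefficients in the $L^1$ norm. So every approximation by a non-vanishing complex lapse for which the coefficients converge in $L^1$, for example $\sqrt{N^2-i\eta}$ with $\eta\to+0$, leads to this condition.

Introduce the coordinates
\[
s=\int_0^a\frac{a\,da}{\sqrt F}\in(0,\ell)\quad(a<\rho),\qquad
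x=\int_\rho^a\frac{a\,da}{\sqrt F}\in(0,\infty)\quad(a>\rho),
\]
and denote the function $\frac12F(1-a^2)$ by $W(s)$ in the first region and by $V(x)$ in the second. The problem now reads
\begin{align}
h\psi_t&=-L\psi, & L&=-\tfrac12h^2\partial_s^2+W,\label{heat}\\
h\psi_t&=-iK\psi, & K&=-\tfrac12h^2\partial_x^2+V,\label{schr}\\
\psi|_{x=0}&=\psi|_{s=\ell}, & \psi_x|_{x=0}&=e^{-i\pi/4}\psi_s|_{s=\ell}.\label{junc}
\end{align}
The Hilbert space is $L^2(ds)\oplus L^2(dx)$. At $a=0$ I choose the branch $C_2=0$, that is, $\psi_s=0$. Throughout, $p=-iE$, and $c$, $C$ denote positive constants.

\subsection{The Euclidean region}
Let $u(s,p)$ solve $(L+p)u=0$ with $u(0)=1$, $u_s(0)=0$. If $\rho\le1$, then $W\ge0$, and I put $\sigma_0=0$. If $\rho>1$, then $W_*=-\min W>0$, and $\sigma_0>W_*$ will be a large number independent of $h$.

For $\Re p\ge\sigma_0$, the equation shows that $|u|^2$ is convex in $s$, so $|u|$ does not decrease. Put $\hat u=u/u(\ell,p)$. Integrating the equation against $1$ and against the complex conjugate of $\hat u$, we get
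\begin{equation}\label{M}
M(p)\equiv\frac{h^2}2\hat u_s(\ell)=\int_0^\ell(W+p)\hat u\,ds
=\int_0^\ell\left[\frac{h^2}2|\hat u_s|^2+(W+p)|\hat u|^2\right]ds .
\end{equation}
Thus $\Re M>0$, and $\Im M$ has the sign of $\Im p$. For $p=\sigma_0$, the function $\hat u$ minimizes the last integral among functions equal to 1 at $s=\ell$. Together with $|\hat u|\le1$, this gives
\begin{equation}\label{Mb}
M(\sigma_0)\le|M(p)|\le C(1+|p|),\qquad M(\sigma_0)\ge ch^2\quad\text{for }h\le1 .
\end{equation}

The Volterra equation for $u$ gives, at fixed $h$ and large $|p|$,
\[
u=\cosh(\sqrt{2p}\,s/h)+O\bigl(|p|^{-1/2}e^{|\Re\sqrt{2p}|s/h}\bigr).
\]
In particular,
\begin{equation}\label{decay}
|\hat u(s,p)|\le Ce^{-c\sqrt{|p|}}\qquad(s\le\ell/2,\ \Re p\ge\sigma_0).
\end{equation}
Also, $u(\ell,p)$ is entire of order $\frac12$. Its zeros are $-\lambda_j$, where $\lambda_0<\lambda_1<\dots$ are the eigenvalues of $L$ with the Dirichlet condition at $\ell$. They are positive for $\rho\le1$, and Hadamard's factorization then gives, for real $E$,
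\begin{equation}\label{prod}
|u(\ell,-iE)|^2=u(\ell,0)^2\prod_{j\ge0}\left(1+\frac{E^2}{\lambda_j^2}\right).
\end{equation}

\subsection{The Lorentzian region}
Let $k=\sqrt{2(E-V)}$ and $\xi=\int k\,dx$, so that $\xi\sim a^3/3$ at large $a$. The substitution $y=k^{1/2}v$ turns $Kv=Ev$ into $y_{\xi\xi}+(h^{-2}+O(\xi^{-2}))y=0$. The Liouville -- Green theorem (\cite{Olver}, Chapter 6), applied along the paths $\xi+i[0,\infty)$, gives a solution with
\begin{equation}\label{LG}
v=k^{-1/2}e^{i\xi/h}\bigl(1+O(h/\xi)\bigr),\qquad
hv_x=ik^{1/2}e^{i\xi/h}\bigl(1+O(h/\xi)\bigr).
\end{equation}
This holds for large $|a|$ in the sector $0\le\arg a\le\pi/4$, locally uniformly in $E$, and $v$ is locally holomorphic in $E$. On the real axis $d\Im\xi=\Im E\,dx/\Re k$, so $v\in L^2(dx)$ when $\Im E>0$.

The classical time needed to reach $a=\infty$ is $\int dx/k\sim\int da/F$. If $\gamma\le1$, it diverges and $v\notin L^2$ for real $E$. This is Weyl's limit-point case, and no condition at infinity is needed.

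If $\gamma>1$, all solutions are in $L^2$, and I require that nothing comes in from infinity. To state this precisely, let $v_0$ be the solution (\ref{LG}) for $E=0$, and decompose $(\psi,\psi_x)$ along $(v_0,v_{0x})$ and its complex conjugate. Both coefficients have limits at infinity when $\psi,K\psi\in L^2$, and the second limit is required to vanish. By (\ref{LG}), $v$ satisfies this condition for every $E$.

In both cases the current at infinity is non-negative, and the Wronskian of any two admissible functions tends to zero there. For $\Im E\ge0$,
\[
\frac{h^2}2\Im(\bar vv_x)\big|_{x=0}
=\Im E\int_0^\infty|v|^2dx+\frac{h^2}2\Im(\bar vv_x)\big|_{x=\infty}>0 ,
\]
the first term being absent for real $E$. We may therefore define
\begin{equation}\label{m}
\hat v=v/v(0),\qquad m(E)=\frac{h^2}2\hat v_x(0),\qquad\Im m>0 .
\end{equation}
The functions $\hat u$ and $\hat v$ fit together according to (\ref{junc}) exactly when
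\[
D(p)=M(p)-e^{i\pi/4}m(ip)
\]
vanishes. The main step is to bound $D$ from below.

Let the contour $\mathcal C$ run along the real axis from $\rho$ to $a_0=\max(\rho,1)$, and then along the ray $a=a_0+re^{i\pi/4}$. On the ray $\arg\xi\to3\pi/4$, so $v$ decays rapidly. If $a_0=\rho$, the limits of $v$ and $v_x$ at $\rho$ along the ray agree with those along the real axis, because the coefficients of (\ref{sys}) have vanishing integrals over shrinking arcs. Writing $dx=e^{i\theta}|dx|$ and integrating $d(\bar vv_x)$ along $\mathcal C$, we find
\begin{equation}\label{ray}
m=\int_{\mathcal C}\left[-\frac{h^2}2e^{-i\theta}|\hat v_x|^2+e^{i\theta}(E-V)|\hat v|^2\right]|dx| .
\end{equation}
Put $\varphi=\arg(-e^{i\theta}V)$. On the real segment $\theta=0$ and $\varphi=\pi$. On the ray
\[
\theta=\frac\pi4+\arg a-\frac12\arg F,\qquad
\varphi=\frac\pi4+\arg a+\frac12\arg F+\arg(a-1)+\arg(a+1),
\]
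where each of $\arg a$, $\arg(a\pm1)$ and $\frac12\arg F$ lies in $[0,\pi/4]$, by (\ref{gauge}).

Let $E$ lie in the closed second quadrant. If $\rho\le1$, then $\arg(a-1)=\pi/4$, so on the whole contour
\begin{equation}\label{angles}
0\le\theta\le\pi/2,\qquad\pi/2\le\varphi\le5\pi/4 .
\end{equation}
The numbers $-e^{-i\theta}$, $e^{i\theta}E$ and $-e^{i\theta}V$ then have non-positive real parts, and hence $\Re m\le0$.

If $\rho>1$, then $\varphi\to\pi+\gamma\pi/8$ as $r\to\infty$, so (\ref{angles}) holds for $r\ge r_0$. For $r\le r_0$, the potential is bounded and $\theta$ stays in a compact subset of $(0,\pi/2)$. There $\Re[e^{i\theta}(E-V)]\le0$ once $|E|$ is large enough. Choosing $\sigma_0$ accordingly, we again have $\Re m\le0$, provided $\Im E\ge\sigma_0$.

Now let $\Re p\ge\sigma_0$.
\begin{itemize}
\item If $\Im p\le0$, then $\arg M\in[-\pi/2,0]$ and $\arg(e^{i\pi/4}m)\in[\pi/4,5\pi/4]$.
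\item If $\Im p\ge0$, then $E=ip$ is in the second quadrant, so $\arg M\in[0,\pi/2]$ and $\arg(e^{i\pi/4}m)\in[3\pi/4,5\pi/4]$.
\end{itemize}
In both cases the angle between $M$ and $e^{i\pi/4}m$ is at least $\pi/4$. Since $\sin(\pi/8)>1/3$, we conclude that for every $h>0$
\begin{equation}\label{key}
\tfrac13\bigl(|M|+|m|\bigr)\le|D|\le|M|+|m|\qquad(\Re p\ge\sigma_0).
\end{equation}

\section{The evolution through the signature change}
\subsection{Existence and irreversibility}
The condition (\ref{junc}) does not balance the currents on the two sides, so existence does not follow from the usual estimate of the norm. I shall compare it with a condition that does.

Let $A_\nu$ be the operator $(-L)\oplus(-iK)$ with the factor $e^{-i\pi/4}$ in (\ref{junc}) replaced by a constant $\nu$. Let $A_{\rm D}$ be the same operator with Dirichlet conditions on both sides of the surface. By Section 2, $A_{\rm D}-\sigma_0$ is dissipative. Its resolvent $R_{\rm D}(p)$ exists for $\Re p>\sigma_0$: the operator $L$ is self-adjoint, so is $K$ if $\gamma\le1$, and for $\gamma>1$ the Green function built from $v$ is square integrable. So $A_{\rm D}-\sigma_0$ generates a contraction semigroup.

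To solve $(p-A_\nu)\psi=g$, put $y=R_{\rm D}g$. Green's formula gives
\[
\frac{h^2}2y_s|_{s=\ell}=-\int g\hat u\,ds,\qquad\frac{h^2}2y_x|_{x=0}=-i\int g\hat v\,dx .
\]
The difference $\psi-y$ must be a multiple of $(\hat u,\hat v)$, and matching the derivatives yields
\begin{equation}\label{res}
(p-A_\nu)^{-1}g=R_{\rm D}g+\frac{\int g\hat u\,ds-i\nu^{-1}\int g\hat v\,dx}{M-\nu^{-1}m}\,(\hat u,\hat v)
\end{equation}
whenever the denominator is non-zero.

For $\nu=-i$ the denominator is $D_1=M-im$, which has a positive real part. Moreover, the two surface terms in $\Re\langle\psi,A_{-i}\psi\rangle$, namely $\frac12h^2\Re(\bar\psi\psi_s)$ and $\frac12h^2\Im(\bar\psi\psi_x)$, cancel. Hence $A_{-i}-\sigma_0$ also generates a contraction semigroup. Denote the resolvent of $A_{-i}$ by $R_1$.

Our operator $A$ has $\nu=e^{-i\pi/4}$ and denominator $D$. Let $J$ be the unitary operator that multiplies the Lorentzian component by $e^{-i\pi/4}$. By (\ref{res}) and (\ref{key}), the resolvent of $A$ is
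\begin{equation}\label{comp}
R=R_{\rm D}+\frac{D_1}D\,(R_1-R_{\rm D})J,\qquad|D_1/D|\le3 .
\end{equation}

I now use the theorem of Gomilko \cite{Gom} and Shi and Feng \cite{SF}. It states that a closed, densely defined operator in a Hilbert space, whose resolvent $\mathcal R(p)$ exists for $\Re p>0$, generates a bounded strongly continuous semigroup if and only if
\[
\sup_{\sigma>0}\ \sigma\int_{-\infty}^\infty\bigl(\|\mathcal R(\sigma+i\tau)g\|^2+\|\mathcal R(\sigma+i\tau)^*g\|^2\bigr)d\tau<\infty
\quad\text{for every }g .
\]
After the shift by $\sigma_0$, both $R_{\rm D}$ and $R_1$ satisfy this condition. By (\ref{comp}), so does $R$.

To reverse the direction of $t$, or to take $N=+i|N|$, one would need a generator acting as $+L$ on smooth functions supported inside the Euclidean region. By the Hille -- Yosida theorem it would satisfy $\|(\lambda-L)f\|\ge c\lambda\|f\|$ for large $\lambda$. Take $f=f_0(s)e^{ins}$, with $f_0$ such a function, and $\lambda=h^2n^2/2$. The left-hand side is $O(n)$ and the right-hand side is of order $n^2$, a contradiction. We have proved the following.

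\begin{result}
For all $h,\rho>0$ and every gauge of the class, Eqs.~(\ref{heat})--(\ref{junc}) define a strongly continuous semigroup $e^{tA/h}$, $t\ge0$. It is bounded if $\rho\le1$. No boundary or junction conditions give such a semigroup for $t\le0$, or for $t\ge0$ with the opposite sign of the imaginary lapse. In particular, none gives a unitary evolution.
\end{result}

The admissible sign is the one for which Gaussian integrals over the scale factor converge. It corresponds to Linde's rotation \cite{Linde}, which was adopted in \cite{Shest} as one of several options.

\subsection{The state created from a point}
To describe the birth of the Universe, I take the initial state $\delta(s)$: a 3-sphere of zero radius, with the Lorentzian region empty. Under a unitary evolution this state would never become normalizable.

Let $g\ge0$ be an $L^2$ function with $\int g\,ds=1$, supported in $s\le\ell/2$. For $\Re p=\sigma>\sigma_0$, the identities of Section 2 give $(\sigma-\sigma_0)\|\hat u\|^2\le|M|$ and $\sigma\|\hat v\|^2\le|m|$. By (\ref{Mb}), (\ref{decay}) and (\ref{key}), the last term of (\ref{res}) then has norm $O(e^{-c\sqrt{|p|}})$, uniformly in $g$. We can therefore invert the Laplace transform and let $g\to\delta$ by dominated convergence. The term $R_{\rm D}g$ contributes the heat kernel of $L$. So $e^{tA/h}g$ converges in norm for each $t>0$, and the Lorentzian part of the limit is
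\begin{equation}\label{birth}
\psi(x,t)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{pt/h}\,\frac{\hat v(x,ip)}{\Delta(p)}\,dp,\qquad
\Delta(p)=u(\ell,p)D(p).
\end{equation}
This state is normalizable and smooth in $t$, and it vanishes for $t\le0$. The weight that has entered the Lorentzian region by the moment $t$ is
\[
P(t)=h\int_0^t\Im(\bar\psi\psi_x)\big|_{x=0}\,dt' .
\]
It equals $\int|\psi|^2dx$ plus, when $\gamma>1$, the weight that has already reached $a=\infty$.

Let $\rho\le1$. By (\ref{Mb}), (\ref{decay}) and (\ref{key}), the functions $1/\Delta$ and $m/\Delta$ are continuous and rapidly decreasing in $\Re p\ge0$, and holomorphic inside. In the integrals for $\psi(0,t)$ and $\psi_x(0,t)$ we can thus move the contour to $\sigma=0$. Parseval's identity gives
\begin{equation}\label{w}
P\equiv P(\infty)=\int_{-\infty}^\infty w(E)\,dE,\qquad w(E)=\frac{\Im m(E)}{\pi|\Delta(-iE)|^2}.
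\end{equation}
Here $w\,dE$ is the flux carried by outgoing waves with energies in $dE$, so $w/P$ is the energy distribution of the created universe. From (\ref{key}) we have $|D|^2\ge\frac49|M||m|$. Using (\ref{Mb}) and (\ref{prod}), we arrive at the next conclusion.

\begin{result}
For $\rho\le1$ and every $h>0$, the creation weight $P$ is finite and positive. It is given exactly by (\ref{w}), and
\begin{equation}\label{filter}
0<w(E)\le\frac1{M(0)\,u(\ell,0)^2}\prod_{j\ge0}\left(1+\frac{E^2}{\lambda_j^2}\right)^{-1}.
\end{equation}
\end{result}

The right-hand side depends only on the Euclidean region, which thus acts as a filter centred at $E=0$. All factors in (\ref{prod}) increase with $|E|$, and $\lambda_0$ is bounded for $h\le1$. Integrating the first factor of (\ref{filter}) and bounding the others by their values at $E_1>0$, we get
\begin{equation}\label{tail}
\int_{|E|\ge E_1}w\,dE\le\frac{C(E_1)}{M(0)\,|u(\ell,-iE_1)|^2}.
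\end{equation}

\section{The semiclassical limit and the radius of the signature change}
The potentials are in general not smooth at the ends of the intervals, so I need a WKB estimate that uses only continuity. Consider $h^2y''=Q_hy$ on a compact interval, where $Q_h\to Q$ uniformly as $h\to0$. Suppose that $Q$ is continuous and either is real or has $\Re Q\ge0$. Let $Y=(y,hy')$, and let $T$ be the transfer matrix for $Y$. Since $\det T=1$, we have $\|T^{-1}\|=\|T\|$. Then:
\begin{itemize}
\item[(i)] $\limsup h\ln\|T\|\le\int\Re\sqrt Q$.
\item[(ii)] If $\Re Q\ge0$, $Q$ has no zeros, and $\Re(\bar yy')\ge0$ at the left end, then $h\ln(\|Y_{\rm right}\|/\|Y_{\rm left}\|)\to\int\Re\sqrt Q$.
\end{itemize}
To prove this, fix $\eta>0$ and choose a smooth $q$ with $\Re q>0$ and $|q^2-Q-(1+i)\eta^2|\le\eta^2/2$. Then $|q|^2\ge\eta^2/2$. For small $h$, the functions $y_\pm=qy\pm hy'$ satisfy
\[
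hy_\pm'=\pm qy_\pm+\frac{hq'\pm(Q_h-q^2)}{2q}(y_++y_-)=\pm qy_\pm+O(\eta)\bigl(|y_+|+|y_-|\bigr).
\]
Gronwall's inequality, followed by $\eta\to0$, gives (i). In case (ii) we have $|\arg q|\le\pi/4$, so the ratio $\zeta=y_-/y_+$ starts with $|\zeta|\le1/\sin(\pi/8)<3$. It obeys $h\zeta'=-2q\zeta+O(\eta)(1+|\zeta|)^2$, with $\Re q$ bounded below independently of $\eta$. For small $\eta$ it therefore cannot reach $|\zeta|=3$. Thus $h(\ln|y_+|)'=\Re q+O(\eta)$, which gives (ii).

\subsection{Signature change at or below the de Sitter radius}
Fix $\rho\le1$ and the gauge, and let $E$ range over a bounded real interval. By (\ref{Mb}), (\ref{key}) and (\ref{w}),
\begin{equation}\label{fact}
w(E)=h^{O(1)}\,|u(\ell,-iE)|^{-2}\,\frac{\Im m}{1+|m|^2},
\end{equation}
where $h^{O(1)}$ denotes a factor lying between two fixed powers of $h$.

For $u$, apply (ii) on $[\delta,\ell-\delta]$ and (i) on the two remaining pieces, and let $\delta\to0$. By (\ref{Mb}), $\|Y(\ell)\|=h^{O(1)}|u(\ell)|$. Hence
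\[
h\ln|u(\ell,-iE)|\to\Re\int_0^\ell\sqrt{2(W-iE)}\,ds .
\]

For $v$, fix a large $X$ and normalize by $v(X)=1$. By (\ref{LG}), the real and imaginary parts of $Y(X)$ tend to $(1,0)$ and $(0,k(X))$, with $k(X)>0$. The transfer matrix $T$ on $[0,X]$ is real, so $\|Y(0)\|$ is comparable to $\|T\|$. Conservation of the current now gives
\begin{equation}\label{trans}
\frac{\Im m}{1+|m|^2}=h^{O(1)}\|T\|^{-2}.
\end{equation}
By (\ref{gauge}), $\ln V$ is concave in $a$ on $(\rho,1)$, and $V$ decreases for $a>1$. So the set where $V>E$ is a single interval, possibly empty. Apply (ii) on its compact subintervals and (i) on the rest of $[0,X]$. This gives $h\ln\|T\|\to\int\sqrt{2(V-E)_+}\,dx$, where $(\cdot)_+$ is the positive part.

Since $Q_h$ was allowed to depend on $h$, these limits are locally uniform in $E$. Returning to the scale factor, we have $h\ln w(E)\to-2S(E)$, where
\begin{equation}\label{S}
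S(E)=\Re\int_0^\rho a\sqrt{1-a^2-\frac{2iE}F}\,da+\int_\rho^\infty a\sqrt{\left(1-a^2-\frac{2E}F\right)_+}\,da .
\end{equation}
The first term tends to infinity with $|E|$, so (\ref{tail}) disposes of large energies. Consequently $h\ln P\to-2\min S$, and $w/P$ gives exponentially small weight to the complement of any neighbourhood of the set of minima of $S$.

At $E=0$ the gauge drops out, and
\[
S(0)=\int_0^1a\sqrt{1-a^2}\,da=\frac13 .
\]
The first term of (\ref{S}) has a strict minimum at $E=0$. If $\rho=1$, the second term vanishes at $E=0$, so this is the only minimum of $S$.

Suppose instead that $\rho<1$. For $E\le0$ we still have $S(E)\ge S(0)$. For small $E>0$, the second term decreases by at least $cE$. In the first term, the ratio $(\Re\sqrt{W-iE}-\sqrt W)/E$ tends to zero pointwise and is bounded by $W^{-1/2}$. This bound is integrable in $s$ if
\begin{equation}\label{cond}
\int_0^\rho\frac{da}{|N|}<\infty ,
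\end{equation}
which is true for both gauges of \cite{Shest}. The first term then increases only by $o(E)$, and $S(E)<S(0)$.

\begin{result}
Let $h\to0$. If $\rho=1$, then in every gauge of the class $h\ln P\to-2/3$, and for each $\delta>0$ the probability that $|E|>\delta$ is $O(e^{-c/h})$. If $\rho<1$ and (\ref{cond}) holds, then $h\ln P\to-2\min S>-2/3$, and there is a $\delta>0$ such that the probability that $E<\delta$ is $O(e^{-c/h})$.
\end{result}

\subsection{Signature change beyond the de Sitter radius}
Let $\rho>1$ and $0<\sigma<W_*$. I claim that $\Delta$ has a zero in the half-plane $\Re p>\sigma$ for all small $h$.

Suppose that it has none along some sequence $h\to0$. Then
\[
\Phi_h(p)=h\ln\left|\frac{\Delta(p)}{m(ip)+i}\right|
\]
is harmonic in this half-plane. Since $\Delta=\frac12h^2u_s(\ell)-e^{i\pi/4}m\,u(\ell)$ and $|m+i|\ge\max(1,|m|)$, Gronwall's inequality for $u$ bounds $\Phi_h$ from above on compact sets, uniformly in $h$. For $\Re p>\sigma_0$, Eqs.~(\ref{Mb}), (\ref{key}) and estimate (ii) give
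\[
\Phi_h\to\Re I,\qquad I(p)=\int_0^\ell\sqrt{2(W+p)}\,ds .
\]
By Harnack's theorem, a subsequence converges to a harmonic function on the whole half-plane $\Re p>\sigma$. Thus $I$ has a holomorphic continuation to it. The integral itself is holomorphic off the segment $(\sigma,W_*]$, so it coincides there with this continuation. But its imaginary part jumps across the segment by $2\int\sqrt{2(-W-p)_+}\,ds$, which is positive for $p<W_*$. This contradiction proves the claim.

If the norm of (\ref{birth}) were $O(e^{\sigma t/h})$, its Laplace transform $\hat v/\Delta$ would be holomorphic for $\Re p>\sigma$. A zero of $\Delta$ excludes this.

\begin{result}
Let $\rho>1$ and $0<\sigma<W_*$. For all sufficiently small $h$,
\[
\limsup_{t\to\infty}e^{-2\sigma t/h}P(t)=\infty .
\]
\end{result}

\subsection{Continuous signature change at the de Sitter radius}
For $\rho=1$ and $|N|=|a^2-1|^{1/2}$ one can find the shape of the peak at $E=0$. Near the surface, both $x$ and $\ell-s$ behave as $\frac432^{-1/4}|a-1|^{3/4}$, so
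\[
W\sim\tfrac12\omega^2(\ell-s)^2,\qquad V\sim-\tfrac12\omega^2x^2,\qquad\omega=\tfrac32 .
\]
Put $E=\omega h\varepsilon$, and let $z$ be $\ell-s$ or $x$ in units of $\sqrt{h/2\omega}$. On bounded sets of $z$ the equations converge to
\[
u_{zz}=(z^2/4-i\varepsilon)u,\qquad v_{zz}=-(z^2/4+\varepsilon)v ,
\]
and the contour $\mathcal C$ converges to the ray $\arg z=3\pi/16$.

To identify the limit of $v$, normalize $(v,v_z)$ at $z=0$ to a unit vector and pass to a convergent subsequence. Multiply (\ref{ray}) by $|v(0)|^2e^{-7\pi i/8}$ and take the real part. In view of (\ref{angles}), this gives
\[
\int_{\mathcal C}\left(\cos\frac{3\pi}8\cdot\frac{|V|}{\omega h}-|\varepsilon|\right)|v|^2\,|dz|\le1 .
\]
On $\mathcal C$ we have $|V|/h\ge c\min(|z|^2,1/h)$, so for small $h$ the bracket exceeds 1 outside a fixed bounded set. By Fatou's lemma the limit is square integrable on the ray. The real part of (\ref{M}) gives the same conclusion for $u$ on $z>0$.

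The limits are therefore multiples of the decaying parabolic cylinder functions $U(-i\varepsilon,z)$ and $U(-i\varepsilon,e^{-i\pi/4}z)$. From their values at the origin (\cite{DLMF}, Section 12.2), with $\kappa=h^{3/2}\sqrt{\omega/2}$,
\begin{equation}\label{lim}
\frac M\kappa\to G,\qquad\frac m\kappa\to e^{3\pi i/4}G,\qquad\frac D\kappa\to2G,\qquad
G=\sqrt2\,\frac{\Gamma(\frac34-\frac{i\varepsilon}2)}{\Gamma(\frac14-\frac{i\varepsilon}2)} .
\end{equation}

It remains to find the limit of the product (\ref{prod}). Apply Dirichlet -- Neumann bracketing at $s=\ell-\delta$. On the left piece $W\ge cs^{2/3}$, so by scaling its eigenvalues are at least $c\sqrt h$. On the right piece, $W$ lies between two oscillator potentials whose frequencies tend to $\omega$ as $\delta\to0$. Hence $\lambda_j/\omega h\to2j+\frac32$.

Moreover, $W\ge c\min(s,\ell-s)^2$, so $W<\lambda$ only within two intervals of length $C\sqrt\lambda$. Neumann bracketing then shows that at most $2+C\lambda/h$ eigenvalues lie below $\lambda$. It follows that $\lambda_j\ge c(j+1)h$ uniformly, and we may pass to the limit in each factor:
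\[
\frac{|u(\ell,-iE)|^2}{u(\ell,0)^2}\to\prod_{j\ge0}\left(1+\frac{\varepsilon^2}{(2j+\frac32)^2}\right)
=\frac{\Gamma(\frac34)^2}{|\Gamma(\frac34-\frac{i\varepsilon}2)|^2}.
\]
Insert this and (\ref{lim}) into (\ref{w}), and use
$\Gamma(\frac34-\frac{i\varepsilon}2)\Gamma(\frac14+\frac{i\varepsilon}2)=\pi/\sin(\frac\pi4+\frac{i\pi\varepsilon}2)$. We obtain
\[
\kappa\,u(\ell,0)^2\,w(\omega h\varepsilon)\to\frac1{4\sqrt2\,\Gamma(\frac34)^2}\,\frac{e^{\pi\varepsilon/2}}{\cosh\pi\varepsilon}.
\]
By (\ref{filter}), the left-hand side is at most $C_n(1+\varepsilon^2)^{-n}$ for every $n$, uniformly for small $h$. So we can integrate, using $\int e^{b\varepsilon}d\varepsilon/\cosh\pi\varepsilon=1/\cos(b/2)$.

\begin{result}
For the continuous signature change at $\rho=1$, the distribution of $\varepsilon=2E/(3h)$ converges as $h\to0$, in $L^1$ and with all moments, to
\[
\frac{e^{\pi\varepsilon/2}}{\sqrt2\,\cosh\pi\varepsilon}\,d\varepsilon .
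\]
The mean energy and its standard deviation are both asymptotic to $3h/4$.
\end{result}

\subsection{Signature change at the Planck radius}
Finally, take $\rho=\sqrt h$ and either gauge of \cite{Shest}, discontinuous ($\gamma=1$) or continuous ($\gamma=2$). Then $\ell=\ell_0h^{1-\gamma/4}$, and $V$ converges locally uniformly to $\frac12a^\gamma(1-a^2)$, whose maximum I denote by $V_*$. Explicitly,
\[
\ell_0=\frac23,\quad V_*=3^{-3/2}\quad(\gamma=1);\qquad
\ell_0=\frac{\Gamma(\frac34)^2}{\sqrt\pi},\quad V_*=\frac18\quad(\gamma=2).
\]
Rescale the Euclidean interval to the length $\ell_0$. Its small parameter becomes $h^{\gamma/4}$, and $W$ is of order $h^{\gamma/2}$. Eq.~(\ref{M}) gives $M(0)\ge ch^{1+\gamma/4}$, and (\ref{LG}) is uniform in $\rho$. So (\ref{tail}), (\ref{fact}) and (\ref{trans}) remain valid. For $E\ne0$, estimate (ii) with $Q=-2iE$ gives
\[
h^{\gamma/4}\ln|u(\ell,-iE)|\to\ell_0\sqrt{|E|}.
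\]

For bounded $E\le V_*-\delta$ there is a barrier, so $\|T\|\ge e^{c/h}$ and $w=O(e^{-c/h})$. For bounded $E\ge V_*+\delta$, the logarithmic derivative of $h^2|y'|^2+2(E-V)|y|^2$ is at most $|V'|/(E-V)$ in modulus. Since $V$ has uniformly bounded variation on $[0,X]$, we get $\|T\|=O(1)$. Hence $h^{\gamma/4}\ln w\to-2\ell_0\sqrt E$ in this range. The energies with $|E|\ge V_*-\delta$ are bounded together by (\ref{tail}), and so are those with $|E|\ge V_*+\delta$. Letting $\delta\to0$, we reach the last conclusion.

\begin{result}
If the signature changes at the Planck radius, then as $\Lambda\to0$ the energy converges in probability to the height $V_*$ of the barrier, and
\[
\ln P\sim-2\ell_0\sqrt{V_*}\,(2\Lambda)^{-\gamma/4}.
\]
For the continuous change this is $\ln P\sim-\Gamma(\frac34)^2/(2\sqrt{\pi\Lambda})$.
\end{result}

\section{Discussion}
Regularity of the stationary solutions holds for all energies and all positions of the surface, so by itself it cannot distinguish between scenarios. The time-dependent problem does distinguish them. The Euclidean region suppresses the components with large $|E|$, which makes the created state normalizable. If this region ends before the de Sitter radius, the remaining Lorentzian barrier favours positive energies. If it extends further, it contains an instability. Among the gauges satisfying (\ref{cond}), a finite creation weight and the Einstein constraint are obtained together in the semiclassical limit only at $\rho=1$. In that case the zero energy anticipated in \cite{Shest} needs no later decay or sequence of transitions, since the signature change itself produces it.

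The results have definite limits. They concern the minisuperspace equation of \cite{Shest}, with its operator ordering and without the $\hbar^2$ correction to the potential, which is omitted there too. The initial state $\delta(s)$, the choice of branch at $a=0$ and, for $\gamma>1$, the absence of waves coming from infinity are assumptions. The weight $P$ is relative to the strength of the initial $\delta$-function, whereas the distribution $w/P$ does not depend on it. The radius $\rho$ is part of the gauge condition, so $\rho=1$ is a condition of consistency with general relativity and is not selected dynamically. Matter fields and gravitational waves have kinetic terms of the opposite sign, and the objection of Hawking and Turok \cite{HT} to Linde's rotation in their presence is not answered here.

The parameter $t$ is a spatial coordinate for geometries with $a<\rho$ and a time for those with $a>\rho$. Result 1 shows that the presence of the Euclidean region allows the equation to be solved in only one direction of $t$. In this model, therefore, the time that appears together with the world already has a direction.

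\end{document}
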